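\documentclass[oneside]{amsart}
\usepackage{geometry,amsthm,amssymb,shuffle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\R}{\mathbb{Z}_{(2)}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A $2$-integral basis for refined symmetric and finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Refined symmetric multiple zeta values (RSMZVs) are Hirose's lifts of the
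symmetric multiple zeta values, which conjecturally satisfy the same relations
as finite multiple zeta values. We consider the indices
$(1,a_{1},\dots,a_{r},2)$ with $a_{i}\in\{2,3\}$. We prove that $1$ and their
RSMZVs, multiplied by divided powers of $\pi i$, form a basis over $\R$ of the
ring generated by motivic multiple zeta values and $\pi i$. Hence every
symmetric or finite multiple zeta value of positive weight is a combination of
the values at these indices with odd denominators. Zhao's family, recently
shown by Seki to span over $\Q$, does not have this property motivically. We
also determine the coefficients modulo $2$ and give explicit polynomial
generators.
\end{abstract}

\maketitle

\section{Introduction}

An index is a tuple $\bk=(k_{1},\dots,k_{d})$ of positive integers, and its
weight is $k_{1}+\cdots+k_{d}$. Put
\[
\zeta_{<N}(\bk)=\sum_{0<m_{1}<\cdots<m_{d}<N}m_{1}^{-k_{1}}\cdots m_{d}^{-k_{d}}.
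\]
If $k_{d}\geq2$, the limit for $N\to\infty$ is the multiple zeta value (MZV)
$\zeta(\bk)$. Let $\mathcal{Z}$ be the $\Q$-span of $1$ and the MZVs. The finite
multiple zeta value (FMZV) $\zeta^{\mathcal{A}}(\bk)$ is the class of
$(\zeta_{<p}(\bk))_{p}$ in
$\mathcal{A}=\prod_{p}\mathbb{F}_{p}/\bigoplus_{p}\mathbb{F}_{p}$. Kaneko and
Zagier \cite{KZ} conjecture that FMZVs satisfy exactly the same relations as the
symmetric multiple zeta values (SMZVs)
\[
\zeta^{S}(\bk)=\sum_{i=0}^{d}(-1)^{k_{i+1}+\cdots+k_{d}}
\zeta_{\shuffle}(k_{1},\dots,k_{i})\zeta_{\shuffle}(k_{d},\dots,k_{i+1})
\in\mathcal{Z}/\pi^{2}\mathcal{Z},
\]
where $\zeta_{\shuffle}$ denotes shuffle regularization. By integrating along a
loop, Hirose \cite{Hir} lifted SMZVs to \emph{refined symmetric multiple zeta
values} (RSMZVs) $\zeta^{RS}(\bk)\in\mathcal{Z}[2\pi i]$. He identified them
with the $\xi$-values of \cite{BTT} and showed that they span
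$\mathcal{Z}[2\pi i]$ over $\Q$.

This paper determines the motivic structure of these values over $\R$, the ring
of rational numbers with odd denominator. Put
\[
\mathbb{B}=\{\emptyset\}\cup
\{(1,a_{1},\dots,a_{r},2)\mid r\geq0,\ a_{1},\dots,a_{r}\in\{2,3\}\},
\]
and let $\mathbb{B}_{k}$ be its part of weight $k$. Our results are the
following.
\begin{itemize}
\item Every MZV and every RSMZV is a $\R$-linear combination of the numbers
$\frac{(\pi i)^{j}}{j!}\zeta^{RS}(\bl)$ with $j\geq0$ and $\bl\in\mathbb{B}$.
The motivic versions of these numbers are linearly independent
(Theorem~\ref{thm:main}).
\item For each index $\bk$ of weight $k$ there are $c(\bk,\bl)\in\R$ with
\[
\zeta^{S}(\bk)=\sum_{\bl\in\mathbb{B}_{k}}c(\bk,\bl)\zeta^{S}(\bl),\qquad
\zeta^{\mathcal{A}}(\bk)=\sum_{\bl\in\mathbb{B}_{k}}c(\bk,\bl)\zeta^{\mathcal{A}}(\bl),
\]
and there is an explicit formula for $c(\bk,\bl)$ modulo $2$
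(Theorem~\ref{thm:finite}). The expansion of $\zeta_{<p}(\bk)$ extends to all
powers of $p$, still with odd denominators (Corollary~\ref{cor:powers}).
\item Modulo $2$, the basis elements multiply by shuffling words in $2$ and $3$.
Those attached to Lyndon words are free polynomial generators of the
$\Q$-algebra of motivic SMZVs (Theorem~\ref{thm:ring}).
\end{itemize}

\begin{rem}
Yasuda \cite{Yas} proved that SMZVs span $\mathcal{Z}/\pi^{2}\mathcal{Z}$ over
$\Q$. The work closest to ours is that of Seki \cite{Seki,Seki2}. He proved
Zhao's conjecture that the indices $(a_{1},\dots,a_{r},2,1)$ with
$a_{i}\in\{2,3\}$ span the FMZVs over $\Q$, with analogues for SMZVs and for
prime powers. He also observed that the coefficients in that basis need not lie
in $\R$, and that a natural bound for the powers of $2$ in their denominators
fails in weight $14$ \cite[Section 1.2]{Seki}. For ordinary MZVs, on the other
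hand, Hirose \cite{Hir2} showed that Brown's theorem \cite{Br} on the Hoffman
basis holds over $\R$. The family $\mathbb{B}$ supplies the finite and symmetric
counterpart of Hirose's theorem.

Our main input is the structure of the Grothendieck--Teichm\"uller Lie algebra
modulo $2$, found by OpenAI \cite{OAI} and Willwacher \cite{Wil}. The idea of
working modulo $2$ and modulo the square $x^{2}$ of a generator is theirs. In
that quotient the motivic Lie algebra acts trivially on the loop defining
RSMZVs. The new step is to compute the action to first order in $x^{2}$.
\end{rem}

We prove neither the Kaneko--Zagier conjecture nor the conjecture in
\cite[Section 5.3]{Hir} that double shuffle relations give all relations among
RSMZVs. All our independence statements concern motivic values. The spanning
statements hold unconditionally for the complex and the finite values.

The paper is organized as follows. Section~\ref{sec:setting} defines motivic
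RSMZVs and states the known results that we use. Section~\ref{sec:congruence}
contains the key computation, and Section~\ref{sec:bases} deduces the basis
theorems. Section~\ref{sec:complements} treats products and prime powers, and
describes an obstacle to reaching Hirose's conjecture by the same method.

\section{Motivic refined symmetric multiple zeta values}\label{sec:setting}

\subsection{Generating functions}

Let $x$ and $y$ be non-commuting letters of weight one, attached to the forms
$dt/(t-1)$ and $dt/t$ respectively. We write $(S|w)$ for the coefficient of a
word $w$ in a series $S$, and put
\[
m(\bk)=xy^{k_{1}-1}\cdots xy^{k_{d}-1}.
\]
Let $\HH$ be the graded $\Q$-algebra of motivic MZVs \cite{Br}. Let
$\Phi\in\HH\langle\langle x,y\rangle\rangle$ be the generating series of motivic
iterated integrals along the straight path from $0$ to $1$. It is group-like,
and $(\Phi|m(\bk))=(-1)^{d}\zeta_{\shuffle}^{\m}(\bk)$. We adjoin an element
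$\tau$ of weight one with $\tau^{2}=-6\zeta^{\m}(2)$, and put
\[
\widetilde{\HH}=\HH\oplus\tau\HH,\qquad
\overline{\HH}=\widetilde{\HH}/\tau\widetilde{\HH}=\HH/\zeta^{\m}(2)\HH.
\]
The period map extends to $\widetilde{\HH}$ by $\tau\mapsto\pi i$.

\begin{defn}
Put
\[
\Psi=\Phi\,\frac{e^{2\tau x}-1}{2\tau}\,\Phi^{-1},\qquad
\zeta^{RS,\m}(\bk)=(-1)^{d}(\Psi|m(\bk)x)\in\widetilde{\HH}.
\]
We denote the image of $\zeta^{RS,\m}(\bk)$ in $\overline{\HH}$ by
$\zeta^{S,\m}(\bk)$.
\end{defn}

By \cite[Sections 4.1 and 5.2]{Hir}, the period of $\zeta^{RS,\m}(\bk)$ is
$\zeta^{RS}(\bk)$, and $\zeta^{S,\m}(\bk)$ maps to $\zeta^{S}(\bk)$. For
example, $\zeta^{RS,\m}(\emptyset)=1$ and $\zeta^{RS,\m}(1)=-\tau$.

Let $\Lambda\subset\HH$ be the $\R$-span of the coefficients of $\Phi$. It is a
graded ring by the shuffle product. Since shuffle regularization has integer
coefficients, $\Lambda$ is also the $\R$-span of $1$ and the motivic MZVs. Put
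\[
\widetilde{\Lambda}=\Lambda\oplus\tau\Lambda,\qquad\gamma_{j}=\tau^{j}/j!,
\]
and let $\overline{\Lambda}$ be the image of $\widetilde{\Lambda}$ in
$\overline{\HH}$. We use four known results, labelled (A) to (D).

\begin{itemize}
\item[(A)] The elements $\zeta^{\m}(a_{1},\dots,a_{r})$ with $r\geq0$ and
$a_{i}\in\{2,3\}$ form a $\R$-basis of $\Lambda$.
\end{itemize}
Independence is Brown's theorem \cite{Br}. Spanning is
\cite[Theorem 4]{Hir2}, stated also in \cite[Section 1.2]{Seki}. It is proved
there from the confluence relations, which hold in $\HH$ because they follow
from the pentagon equation \cite{Fur}.

\begin{lem}\label{lem:lattice}
We have $\widetilde{\Lambda}\cap\Q[\tau]=\bigoplus_{j\geq0}\R\gamma_{j}$.
Moreover $\zeta^{RS,\m}(\bk)\in\widetilde{\Lambda}$ for every index $\bk$.
\end{lem}

\begin{proof}
The evaluation $\zeta^{\m}(\{2\}^{n})=6^{n}\zeta^{\m}(2)^{n}/(2n+1)!$ from
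\cite{Br} gives
\[
\gamma_{2n}=(-1)^{n}(2n+1)\zeta^{\m}(\{2\}^{n}),\qquad
\gamma_{2n+1}=(-1)^{n}\tau\zeta^{\m}(\{2\}^{n}).
\]
The first claim now follows from (A), since $2n+1$ is a unit in $\R$. Next,
\[
\frac{e^{2\tau x}-1}{2\tau}=\sum_{j\geq0}\frac{2^{j}}{j+1}\gamma_{j}x^{j+1},
\qquad\frac{2^{j}}{j+1}\in\R.
\]
The coefficients of $\Phi^{-1}$ are, up to sign, coefficients of $\Phi$. Hence
all coefficients of $\Psi$ lie in the ring $\widetilde{\Lambda}$.
\end{proof}

To pass to FMZVs, define $\widehat{\zeta}(\bk)\in\overline{\Lambda}[[t]]$ as the
class of
\[
\sum_{i=0}^{d}(-1)^{k_{i+1}+\cdots+k_{d}}\zeta_{\shuffle}^{\m}(k_{1},\dots,k_{i})
\sum_{n_{i+1},\dots,n_{d}\geq0}
\zeta_{\shuffle}^{\m}(k_{d}+n_{d},\dots,k_{i+1}+n_{i+1})
\prod_{j>i}\binom{k_{j}+n_{j}-1}{n_{j}}t^{n_{j}}.
\]
Its constant term is $\zeta^{S,\m}(\bk)$. Put
$\widehat{\mathcal{A}}=\varprojlim_{n}\bigl(\prod_{p}\mathbb{Z}/p^{n}\big/
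\bigoplus_{p}\mathbb{Z}/p^{n}\bigr)$. The next result is due to
Akagi--Hirose--Yasuda and Jarossay; see \cite{Jar,Ros,OSY}.

\begin{itemize}
\item[(B)] There is a continuous $\Q$-algebra homomorphism
$\overline{\HH}[[t]]\to\widehat{\mathcal{A}}$ sending $t$ to $(p)_{p}$ and
$\widehat{\zeta}(\bk)$ to $(\zeta_{<p}(\bk))_{p}$. In particular, there is a
homomorphism $\overline{\HH}\to\mathcal{A}$ sending $\zeta^{S,\m}(\bk)$ to
$\zeta^{\mathcal{A}}(\bk)$.
\end{itemize}

\subsection{The action of the motivic Lie algebra}

For a Lie polynomial $\psi$ in $x$ and $y$, let $\partial_{\psi}$ be the
derivation defined by
\[
\partial_{\psi}(x)=[\psi,x],\qquad\partial_{\psi}(y)=0.
\]
The Ihara bracket
$\{\varphi,\psi\}=\partial_{\varphi}\psi-\partial_{\psi}\varphi+[\psi,\varphi]$
satisfies $\partial_{\{\varphi,\psi\}}=[\partial_{\varphi},\partial_{\psi}]$.
Let $\varepsilon:\widetilde{\HH}\to\Q$ be the projection to weight zero. The
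following is the standard description of the motivic Galois action
\cite{DG,Br}.

\begin{itemize}
\item[(C)] The motivic Lie algebra $\g^{\m}$ is a graded Lie subalgebra of the
Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_{1}(\Q)$. It is free on
one generator in each odd weight $\geq3$. It acts on $\widetilde{\HH}$ from the
right by derivations, with $\tau\cdot\psi=0$ and
\begin{equation}\label{eq:action}
\Phi\cdot\psi=\partial_{\psi}\Phi+\Phi\psi,
\end{equation}
where $\psi$ acts on the coefficients on the left-hand side. The ring of
invariants is $\Q[\tau]$. The pairing $\langle u,h\rangle=\varepsilon(h\cdot u)$
identifies $\overline{\HH}$ with the graded dual of the enveloping algebra
$U(\g^{\m})$.
\end{itemize}

Let $\g$ be the intersection of $\g^{\m}$ with the free Lie algebra on $x,y$
over $\R$, and let $U=\bigoplus_{k}U_{k}$ be its enveloping algebra over $\R$.
By the Poincar\'e--Birkhoff--Witt theorem, $U_{k}$ is a lattice in
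$U(\g^{\m})_{k}$. By \eqref{eq:action}, $U_{k}$ preserves $\widetilde{\Lambda}$
and lowers the weight by $k$. We extend $\psi\mapsto\partial_{\psi}$ to an
algebra homomorphism $u\mapsto\partial_{u}$ on $U$.

\begin{lem}\label{lem:pairing}
For $u\in U$ and $\bk=(k_{1},\dots,k_{d})$, we have
\[
\langle u,\zeta^{RS,\m}(\bk)\rangle=(-1)^{d}(\partial_{u}x\,|\,m(\bk)x).
\]
\end{lem}

\begin{proof}
Put $F=(e^{2\tau x}-1)/(2\tau)$. This is a series in $x$ with invariant
coefficients, so $F\cdot\psi=0$ and $\partial_{\psi}F=[\psi,F]$. From
\eqref{eq:action} we get
$\Phi^{-1}\cdot\psi=\partial_{\psi}(\Phi^{-1})-\psi\Phi^{-1}$. Therefore
\[
\Psi\cdot\psi=(\partial_{\psi}\Phi)F\Phi^{-1}+\Phi[\psi,F]\Phi^{-1}
+\Phi F\,\partial_{\psi}(\Phi^{-1})=\partial_{\psi}\Psi.
\]
The action on coefficients commutes with the operators $\partial_{\psi}$ on
words. Hence $\Psi\cdot u=\partial_{u}\Psi$ for all $u\in U$. Now apply
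$\varepsilon$ and use $\varepsilon(\Psi)=x$.
\end{proof}

\subsection{Algebraic settings modulo two}

In $\F\langle x,y\rangle$ put
\[
\sigma_{2}=[x,y],\qquad\sigma_{3}=[x+y,[x,y]],\qquad
\sigma_{2n+3}=\{\sigma_{2},\sigma_{2n+1}\}\quad(n\geq1).
\]
Let $\mathfrak{grt}_{1}(\F)$ be the space of Lie polynomials over $\F$ that
satisfy the antisymmetry, hexagon, cabling and pentagon equations, as in
\cite{Wil}.

\begin{itemize}
\item[(D)] The elements $\sigma_{3},\sigma_{5},\sigma_{7},\dots$ freely generate
$\mathfrak{grt}_{1}(\F)$ under the Ihara bracket \cite[Theorem 1.3]{Wil}.
\end{itemize}
The Ihara derivations in \cite{Wil} kill $x$ instead of $y$. Exchanging $x$ and
$y$ turns that bracket into ours. This exchange fixes $\sigma_{2}$ and, by
antisymmetry, every element of $\mathfrak{grt}_{1}(\F)$. So (D) holds in our
convention as well.

The lattice $\g$ is saturated, and the Drinfeld--Kohno Lie ring is torsion-free.
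Thus reduction modulo $2$ embeds $\g/2\g$ in $\mathfrak{grt}_{1}(\F)$. By (C)
and (D), both spaces have the same dimension in each weight. Hence
\[
\g/2\g=\mathfrak{grt}_{1}(\F).
\]

Let $E=\F\langle s_{2},s_{3}\rangle$, where $s_{i}$ is primitive of weight $i$,
and let $\mathfrak{l}\subset E$ be the free Lie algebra on $s_{2},s_{3}$. By
Lazard elimination \cite{Reu}, we have
$\mathfrak{l}=\F s_{2}\oplus\mathfrak{l}_{\geq3}$, and $\mathfrak{l}_{\geq3}$ is
free on the elements $(\ad s_{2})^{n-1}s_{3}$ with $n\geq1$. So
$\sigma_{2n+1}\mapsto(\ad s_{2})^{n-1}s_{3}$ identifies $\g/2\g$ with
$\mathfrak{l}_{\geq3}$, and $U/2U$ with the Hopf subalgebra
$U(\mathfrak{l}_{\geq3})$ of $E$. We write $\bar{u}\in E$ for the image of
$u\in U$. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq:PBW}
E=(U/2U)\oplus Es_{2}.
\end{equation}

Put $\partial_{2}=\partial_{\sigma_{2}}$ and
$\partial_{3}=\partial_{\sigma_{3}}$. From now on, $\ba$ and $\bb$ denote
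possibly empty tuples with entries in $\{2,3\}$, and we write
\[
s_{\ba}=s_{a_{1}}\cdots s_{a_{r}},\qquad
\partial_{\ba}=\partial_{a_{1}}\cdots\partial_{a_{r}}.
\]
Since $\partial_{\sigma_{2n+1}}=(\ad\partial_{2})^{n-1}\partial_{3}$, we have
\begin{equation}\label{eq:reduction}
\partial_{u}\equiv\sum_{\bb}(\bar{u}|s_{\bb})\,\partial_{\bb}\pmod2
\qquad(u\in U).
\end{equation}

\section{A congruence for refined symmetric multiple zeta values}
\label{sec:congruence}

\subsection{The action to first order}

In this subsection we work in $V=\F\langle x,y\rangle$. Let $I$ be the
two-sided ideal generated by $x^{2}$, and put
\[
c_{j}=[x,y^{j-1}]=xy^{j-1}+y^{j-1}x\qquad(j\geq2).
\]
In characteristic two we have $[v,[v,w]]=[v^{2},w]$. It follows that
\begin{equation}\label{eq:sigma}
\sigma_{2}=c_{2},\qquad\sigma_{3}=c_{3}+[x^{2},y],
\end{equation}
and then that
\begin{equation}\label{eq:dx}
\partial_{2}x=[x^{2},y],\qquad\partial_{3}x=[x^{2},c_{2}+y^{2}].
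\end{equation}

\begin{lem}\label{lem:words}
Let $k_{1},\dots,k_{d},j_{1},\dots,j_{n}\geq2$. Each of the words
\[
y^{k_{1}-1}x\cdots y^{k_{d}-1}x,\qquad xy^{k_{1}-1}\cdots xy^{k_{d}-1}
\]
has coefficient $1$ in $c_{j_{1}}\cdots c_{j_{n}}$ if
$(k_{1},\dots,k_{d})=(j_{1},\dots,j_{n})$, and coefficient $0$ otherwise.
\end{lem}

\begin{proof}
The first word begins with $y$ and does not contain $xx$. To obtain it, we must
take the summand $y^{j_{1}-1}x$ from the first factor. The next letter cannot be
$x$, so we must take $y^{j_{2}-1}x$ from the second factor, and so on. For the
second word, argue in the same way from the right end.
\end{proof}

\begin{lem}\label{lem:first}
For $\bb=(b_{1},\dots,b_{n})$, we have
\[
\partial_{\bb}(x^{2})\equiv[c_{b_{n}},[\dots,[c_{b_{1}},x^{2}]\dots]]
\pmod{I^{2}}.
\]
\end{lem}

\begin{proof}
Let $i\in\{2,3\}$. By \eqref{eq:dx} we have $\partial_{i}V\subset I$, so
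$\partial_{i}$ preserves $I$ and $I^{2}$. For $v,w\in V$ and $h\in I$, the
Leibniz rule gives $\partial_{i}(vhw)\equiv v(\partial_{i}h)w$ modulo $I^{2}$.
Thus $\partial_{i}$ induces an endomorphism of the $V$-bimodule $I/I^{2}$. By
\eqref{eq:sigma}, it sends $x^{2}$ to
$[\sigma_{i},x^{2}]\equiv[c_{i},x^{2}]$. Therefore, applied to a nested
commutator as in the statement, $\partial_{i}$ replaces the innermost $x^{2}$
by $[c_{i},x^{2}]$. The claim follows by induction on $n$.
\end{proof}

\begin{prop}\label{prop:key}
For all $\ba$, $\bb$ and every index $\bk$, we have
\[
(\partial_{\bb}\partial_{2}x\,|\,m(\bk)x)=0,\qquad
(\partial_{\bb}\partial_{3}x\,|\,m(1,\ba,2)x)=\delta_{\ba,\bb}.
\]
\end{prop}

\begin{proof}
Both derivations kill $y$, so
$\partial_{\bb}\partial_{2}x=[\partial_{\bb}(x^{2}),y]$. Every word in this
element begins or ends with $y$. This proves the first formula.

For the second, write
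\[
m(1,\ba,2)x=x^{2}w,\qquad w=y^{a_{1}-1}x\cdots y^{a_{r}-1}x\cdot yx.
\]
The factor $xx$ occurs in $x^{2}w$ only at the beginning. So the coefficient of
$x^{2}w$ vanishes on $I^{2}$, and on $vx^{2}V$ for every non-empty word $v$.
By \eqref{eq:dx} and the bimodule property used in Lemma~\ref{lem:first},
\[
\partial_{\bb}\partial_{3}x\equiv
\bigl[[c_{b_{n}},[\dots,[c_{b_{1}},x^{2}]\dots]],\,c_{2}+y^{2}\bigr]
\pmod{I^{2}}.
\]
When we expand the commutators, the only term with no factor to the left of
$x^{2}$ is
\[
x^{2}c_{b_{1}}\cdots c_{b_{n}}(c_{2}+y^{2}).
\]
As $w$ ends with $x$, the summand $y^{2}$ does not contribute. The required
coefficient is thus $(c_{b_{1}}\cdots c_{b_{n}}c_{2}|w)$, which equals
$\delta_{\ba,\bb}$ by Lemma~\ref{lem:words}.
\end{proof}

\subsection{The dual basis}

\begin{thm}\label{thm:congruence}
For every $u\in U$ and every $\ba$, we have
\[
\langle u,\zeta^{RS,\m}(1,\ba,2)\rangle\equiv(\bar{u}\,|\,s_{\ba}s_{3})\pmod2.
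\]
Consequently, $U_{k}$ has a $\R$-basis $(u_{\bl})_{\bl\in\mathbb{B}_{k}}$ with
$\langle u_{\bl},\zeta^{RS,\m}(\bl')\rangle=\delta_{\bl,\bl'}$ for all
$\bl,\bl'\in\mathbb{B}_{k}$.
\end{thm}

\begin{proof}
The congruence follows from Lemma~\ref{lem:pairing}, \eqref{eq:reduction} and
Proposition~\ref{prop:key}.

The second claim is clear for $k=0$. Let $k>0$. The words $s_{\ba}s_{3}$ with
$(1,\ba,2)\in\mathbb{B}_{k}$ form a basis of the weight $k$ part of $E/Es_{2}$.
So by \eqref{eq:PBW} and the congruence, the map
\[
U_{k}\to\R^{\mathbb{B}_{k}},\qquad
u\mapsto\bigl(\langle u,\zeta^{RS,\m}(\bl)\rangle\bigr)_{\bl}
\]
is bijective modulo $2$. A map of free $\R$-modules of finite rank with this
property is bijective.
\end{proof}

\section{Bases of refined symmetric, symmetric and finite values}
\label{sec:bases}

\subsection{Refined symmetric values}

\begin{thm}\label{thm:main}
The elements
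\[
\frac{\tau^{j}}{j!}\,\zeta^{RS,\m}(\bl)\qquad(j\geq0,\ \bl\in\mathbb{B})
\]
form a $\R$-basis of $\widetilde{\Lambda}$. In particular, every MZV and every
RSMZV of weight $k$ is a $\R$-linear combination of the numbers
$\frac{(\pi i)^{j}}{j!}\zeta^{RS}(\bl)$ with $0\leq j\leq k$ and
$\bl\in\mathbb{B}_{k-j}$.
\end{thm}

\begin{proof}
Write $\beta_{\bl}=\zeta^{RS,\m}(\bl)$ and $\Gamma=\bigoplus_{j}\R\gamma_{j}$.
By Lemma~\ref{lem:lattice} and (C), each $\beta_{\bl}$ lies in
$\widetilde{\Lambda}$, and $\Gamma$ is the ring of $\g$-invariants of
$\widetilde{\Lambda}$. For $\gamma\in\Gamma$ and $\bl,\bl'\in\mathbb{B}_{n}$,
Theorem~\ref{thm:congruence} and the weight grading give
\begin{equation}\label{eq:dual}
(\gamma\beta_{\bl})\cdot u_{\bl'}=\delta_{\bl,\bl'}\gamma,\qquad
(\gamma\beta_{\bl})\cdot U_{n'}=0\quad(n'>n).
\end{equation}

Suppose that $\sum_{\bl}g_{\bl}\beta_{\bl}=0$ with $g_{\bl}\in\Gamma$ not all
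zero. Choose $\bl$ of maximal weight with $g_{\bl}\neq0$. Applying $u_{\bl}$
gives $g_{\bl}=0$ by \eqref{eq:dual}, a contradiction. This proves independence.

For spanning, put
\[
F_{n}=\{h\in\widetilde{\Lambda}\mid h\cdot U_{n'}=0\text{ for all }n'>n\}.
\]
Then $F_{-1}=0$ and $\widetilde{\Lambda}=\bigcup_{n}F_{n}$. Let $h\in F_{n}$.
For $\bl\in\mathbb{B}_{n}$, the element $h\cdot u_{\bl}$ of
$\widetilde{\Lambda}$ is killed by $\g$, so it lies in $\Gamma$. Since the
$u_{\bl}$ span $U_{n}$, \eqref{eq:dual} shows that
\[
h-\sum_{\bl\in\mathbb{B}_{n}}(h\cdot u_{\bl})\,\beta_{\bl}\in F_{n-1}.
\]
By induction on $n$, we get $h\in\sum_{\bl}\Gamma\beta_{\bl}$. The last
assertion follows by taking periods.
\end{proof}

\subsection{Symmetric and finite values}

\begin{thm}\label{thm:finite}
The elements $\zeta^{S,\m}(\bl)$ with $\bl\in\mathbb{B}$ form a $\R$-basis of
$\overline{\Lambda}$. For an index $\bk$ of weight $k$, define
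$c(\bk,\bl)\in\R$ by
\[
\zeta^{S,\m}(\bk)=\sum_{\bl\in\mathbb{B}_{k}}c(\bk,\bl)\,\zeta^{S,\m}(\bl).
\]
Then the same identity holds for $\zeta^{S}$ and for $\zeta^{\mathcal{A}}$.
Moreover,
\begin{equation}\label{eq:parity}
c\bigl(\bk,(1,\ba,2)\bigr)\equiv(\partial_{\ba}\partial_{3}x\,|\,m(\bk)x)\pmod2.
\end{equation}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, the $\beta_{\bl}$ form a basis of $\widetilde{\HH}$
over $\Q[\tau]$, so their images in $\overline{\HH}$ are linearly independent.
These images span $\overline{\Lambda}$, because $\gamma_{j}$ maps to zero for
$j>0$. The identities for $\zeta^{S}$ and $\zeta^{\mathcal{A}}$ follow from the
period map and from (B).

Let $\bl=(1,\ba,2)\in\mathbb{B}_{k}$. Then
$c(\bk,\bl)=\langle u_{\bl},\zeta^{RS,\m}(\bk)\rangle$. By
Theorem~\ref{thm:congruence} we have $\bar{u}_{\bl}\in s_{\ba}s_{3}+Es_{2}$.
Now \eqref{eq:parity} follows from Lemma~\ref{lem:pairing},
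\eqref{eq:reduction} and the first formula of Proposition~\ref{prop:key}.
\end{proof}

\begin{cor}
If $\bk$ is non-empty and has no entry equal to $1$, then $c(\bk,\bl)\in2\R$
for all $\bl$.
\end{cor}

\begin{proof}
We have $\partial_{\ba}\partial_{3}x\in I$, and $m(\bk)x$ does not contain $xx$.
\end{proof}

\begin{rem}
Seki's example of an even denominator is
$\zeta^{S}(2,1,3)=\frac{1}{2}\zeta^{S}(3,2,1)$. SMZVs of depth one vanish, and
so do those of depth two and even weight. The harmonic product of $(3)$ and
$(1,2)$ and the reversal formula therefore give
$\zeta^{S}(2,1,3)+\zeta^{S}(1,3,2)+\zeta^{S}(3,2,1)=0$. In our basis this reads
\[
\zeta^{S}(2,1,3)=-\tfrac{1}{3}\zeta^{S}(1,3,2),\qquad
\zeta^{S}(3,2,1)=-\tfrac{2}{3}\zeta^{S}(1,3,2),
\]
in agreement with \eqref{eq:parity}.
\end{rem}

\section{Complementary results and a question}\label{sec:complements}

\subsection{The ring structure}

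For a word $v=a_{1}\cdots a_{r}3$ in the letters $2$ and $3$, put
$\bl(v)=(1,a_{1},\dots,a_{r},2)$. This is a bijection from the words ending in
$3$ to $\mathbb{B}\setminus\{\emptyset\}$. Let $\mathcal{L}$ be the set of
Lyndon words for the order $2<3$, with the word $2$ removed. Every element of
$\mathcal{L}$ ends in $3$.

\begin{thm}\label{thm:ring}
The following statements hold.
\begin{itemize}
\item For words $v$ and $v'$ ending in $3$, we have
\[
\zeta^{S,\m}(\bl(v))\,\zeta^{S,\m}(\bl(v'))\equiv
\sum_{w}(v\shuffle v'|w)\,\zeta^{S,\m}(\bl(w))\pmod{2\overline{\Lambda}}.
\]
\item The $\Q$-algebra $\overline{\HH}$ is the polynomial ring on the elements
$\zeta^{S,\m}(\bl(v))$ with $v\in\mathcal{L}$. The $\Q$-algebra
$\widetilde{\HH}$ is the polynomial ring on $\zeta^{RS,\m}(1)$ and the elements
$\zeta^{RS,\m}(\bl(v))$ with $v\in\mathcal{L}$.
\end{itemize}
In particular, every FMZV is a polynomial over $\Q$ in the values
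$\zeta^{\mathcal{A}}(\bl(v))$ with $v\in\mathcal{L}$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:congruence} and~\ref{thm:finite}, the pairing identifies
$\overline{\Lambda}/2\overline{\Lambda}$ with the graded dual of $U/2U$, and
$\zeta^{S,\m}(\bl(v))$ corresponds to $\bar{u}\mapsto(\bar{u}|s_{v})$. Since
$\g$ acts by derivations, the product is dual to the coproduct of $U/2U$. This
is the restriction of the coproduct of $E$, which is dual to the shuffle
product. The first claim follows.

The coefficients of Lyndon words form a basis of the graded dual of a free Lie
algebra over any field \cite[Theorem 5.1]{Reu}. So in each weight, the matrix
pairing a basis of $\g$ with the $\zeta^{S,\m}(\bl(v))$ for $v\in\mathcal{L}$ is
square and invertible modulo $2$. It is therefore invertible over $\Q$. By (C),
$\overline{\HH}$ is a polynomial ring whose space of indecomposables is dual to
$\g^{\m}$. Hence these elements are free generators of $\overline{\HH}$.

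Finally, $\widetilde{\HH}$ is a graded free $\Q[\tau]$-module with quotient
$\overline{\HH}$ modulo $\tau$. Thus the monomials in the
$\zeta^{RS,\m}(\bl(v))$ form a $\Q[\tau]$-basis. As $\zeta^{RS,\m}(1)=-\tau$,
this proves the second claim. The statement on FMZVs follows from (B).
\end{proof}

\subsection{Congruences modulo prime powers}

\begin{cor}\label{cor:powers}
Let $\bk$ be an index of weight $k$. There are $c_{j}(\bk,\bl)\in\R$, for
$j\geq0$ and $\bl\in\mathbb{B}_{k+j}$, such that for every $n\geq1$ and all but
finitely many primes $p$,
\[
\zeta_{<p}(\bk)\equiv\sum_{j=0}^{n-1}p^{j}
\sum_{\bl\in\mathbb{B}_{k+j}}c_{j}(\bk,\bl)\,\zeta_{<p}(\bl)\pmod{p^{n}}.
\]
\end{cor}

\begin{proof}
The series $\widehat{\zeta}(\bk)$ lies in
$\prod_{j\geq0}\overline{\Lambda}_{k+j}t^{j}$. So does
$t^{j}\widehat{\zeta}(\bl)$ for $\bl\in\mathbb{B}_{k+j}$, and its lowest term is
$\zeta^{S,\m}(\bl)t^{j}$. By Theorem~\ref{thm:finite}, we can cancel the
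coefficients of $\widehat{\zeta}(\bk)$ one at a time, which gives
\[
\widehat{\zeta}(\bk)=\sum_{j\geq0}\sum_{\bl\in\mathbb{B}_{k+j}}
c_{j}(\bk,\bl)\,t^{j}\widehat{\zeta}(\bl),\qquad c_{j}(\bk,\bl)\in\R.
\]
Now apply (B).
\end{proof}

\subsection{The strength of the double shuffle relations modulo two}

The inputs (A) and (D) come from the pentagon equation. To approach Hirose's
conjecture in the same way, one would like to derive them from double shuffle
relations instead. Both rest on two reductions: first to indices without the
entry $1$, and then to indices with entries $2$ and $3$. The next proposition
shows that, modulo $2$, the second reduction does not follow from the shuffle
relations and the harmonic relations between indices without $1$. We write $*$
for the harmonic product.

\begin{prop}
There is a homogeneous Lie polynomial $\psi\in\F\langle x,y\rangle$ such that
the linear form $\lambda(\bk)=(\psi|m(\bk))$ has the following properties.
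\begin{itemize}
\item $\lambda(\bk*\bk')=0$ for all non-empty $\bk,\bk'$ with entries $\geq2$.
\item $\lambda(\bk)=0$ if all entries of $\bk$ lie in $\{2,3\}$.
\item $\lambda(\bk)\neq0$ for some $\bk$ with entries in $\{2,3,5\}$.
\end{itemize}
\end{prop}

\begin{proof}
Embed $E$ in $W=\F\langle s_{2},s_{3},s_{4},\dots\rangle$. The harmonic product
of indices without $1$ is dual to the algebra homomorphism
$\Delta:W\to W\otimes W$ given by
\[
\Delta s_{k}=s_{k}\otimes1+1\otimes s_{k}
+\sum_{\substack{i+j=k\\i,j\geq2}}s_{i}\otimes s_{j}.
\]
Let $E$ act on $W$ and on $W\otimes W$ by extending the adjoint action of the
primitive elements $s_{2},s_{3}$. For $v\in E$, put $f=\ad(v)s_{5}$. Then
\[
\Delta f-f\otimes1-1\otimes f
=\ad(v)(s_{2}\otimes s_{3}+s_{3}\otimes s_{2})\in\mathfrak{l}\otimes\mathfrak{l}.
\]
The elements $v$ of length $n$ form a space of dimension $2^{n}$. The length $i$
part of $\mathfrak{l}$ has dimension at most $2^{i}/i$. So the length $n+2$ part
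of $\mathfrak{l}\otimes\mathfrak{l}$ has dimension at most
\[
\sum_{i=1}^{n+1}\frac{2^{n+2}}{i(n+2-i)}
=\frac{2^{n+3}}{n+2}\sum_{i=1}^{n+1}\frac{1}{i},
\]
which is less than $2^{n}$ for large $n$. Hence $f$ is primitive for some
$v\neq0$, and we may take $v$ homogeneous in weight. The part of $f$ ending in
$s_{5}$ is $vs_{5}$, so $f\neq0$.

Let $\psi$ be the image of $f$ under $s_{j}\mapsto c_{j}$. It is a Lie
polynomial, because $c_{2}$, $c_{3}=(\ad y)^{2}x$ and $c_{5}=(\ad y)^{4}x$ are.
By Lemma~\ref{lem:words}, we have $\lambda(\bk)=(f|s_{k_{1}}\cdots s_{k_{d}})$
whenever all $k_{i}\geq2$. The three properties hold because $f$ is primitive,
each of its words contains $s_{5}$, and $f\neq0$.
\end{proof}

We close with a question on the divided powers in Theorem~\ref{thm:main}. They
are needed for MZVs, since $\zeta(2)=-(\pi i)^{2}/6$. They are not needed for
$\zeta^{RS}(2n)=-B_{2n}(2\pi i)^{2n}/(2n)!$, where $B_{2n}$ is the Bernoulli
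number, since $2^{2n}B_{2n}/(2n)!\in\R$.

\begin{question}
Does every $\zeta^{RS,\m}(\bk)$ lie in
$\bigoplus_{\bl\in\mathbb{B}}\R[\tau]\,\zeta^{RS,\m}(\bl)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BTT} H.~Bachmann, Y.~Takeyama and K.~Tasaka, \emph{Cyclotomic analogues
of finite multiple zeta values}, Compos. Math. 154 (2018).
\bibitem{Br} F.~Brown, \emph{Mixed Tate motives over $\mathbb{Z}$}, Ann. of Math.
175 (2012), 949--976.
\bibitem{DG} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux
motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).
\bibitem{Fur} H.~Furusho, \emph{The pentagon equation and the confluence
relations}, Amer. J. Math. 144 (2022).
\bibitem{Hir} M.~Hirose, \emph{Double shuffle relations for refined symmetric
multiple zeta values}, arXiv:1807.04747.
\bibitem{Hir2} M.~Hirose, preprint on the Hoffman basis over $\R$ (2026), as
cited in \cite{Seki}. See also \emph{Hirose's refinement of Brown's theorem: an
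exposition}, arXiv:2612.51098.
\bibitem{Jar} D.~Jarossay, \emph{Pro-unipotent harmonic actions and a computation
of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.
\bibitem{KZ} M.~Kaneko and D.~Zagier, \emph{Finite multiple zeta values}.
\bibitem{OSY} M.~Ono, S.~Seki and S.~Yamamoto, \emph{Truncated $t$-adic symmetric
multiple zeta values and double shuffle relations}, arXiv:2009.04112.
\bibitem{OAI} OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint (2026),
github.com/openai/math.
\bibitem{Reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press,
1993.
\bibitem{Ros} J.~Rosen, \emph{The completed finite period map and Galois theory
of supercongruences}, Int. Math. Res. Not. (2019).
\bibitem{Seki} S.~Seki, \emph{On Zhao's conjectural basis for finite multiple
zeta values}, arXiv:2611.18536.
\bibitem{Seki2} S.~Seki, \emph{On the refined Kaneko--Zagier conjecture},
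arXiv:2611.24933.
\bibitem{Wil} T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after
OpenAI}, arXiv:2610.15592.
\bibitem{Yas} S.~Yasuda, \emph{Finite real multiple zeta values generate the
whole space $Z$}, Int. J. Number Theory 12 (2016).
\end{thebibliography}

\end{document}
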